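\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pet}{Pet_n}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Cyclic vectors and Peterson Schubert calculus]{Cyclic vectors and Peterson Schubert calculus in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Horiguchi, Kuwata and Zeng found a basis of the integral cohomology ring of the Peterson variety and computed its structure constants by left-right diagrams. We give a short self-contained proof of both results. The intersection numbers which govern integrality are evaluated on products of projective spaces, by means of the same maps that provide the cell decomposition. We also recover the identification of the basis with that of Harada-Tymoczko.
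\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge2$, and write $Fl_n$ for the variety of complete flags $V_\bullet=(0=V_0\subset V_1\subset\cdots\subset V_n=\C^n)$. A nilpotent endomorphism $N$ of $\C^n$ with a single Jordan block determines the Peterson variety
\[
 \Pet\coloneqq\{V_\bullet\in Fl_n\mid NV_i\subseteq V_{i+1}\ (1\le i\le n-1)\},
\]
which originates in Peterson's work on quantum cohomology (see \cite{Kostant}).

Let $F_i$ be the vector bundle on $\Pet$ with fiber $V_i$, and put $\varpi_i\coloneqq c_1(F_i^*)$. If a subset $J$ of $[n-1]=\{1,\dots,n-1\}$ has maximal strings of consecutive integers $J_1,\dots,J_m$, we set
\begin{equation}\label{eq:def}
 m_J\coloneqq|J_1|!\cdots|J_m|!,\qquad u_J\coloneqq\prod_{i\in J}\varpi_i,\qquad
 \varpi_J\coloneqq\frac{u_J}{m_J}\in H^*(\Pet;\Q).
\end{equation}
The main result of Abe-Horiguchi-Kuwata-Zeng (\cite{AHKZ}) has two parts. First, the classes $\varpi_J$ are integral and form a $\Z$-basis of $H^*(\Pet;\Z)$, dual to the closures $X_J$ of the cells of $\Pet$. Second, the integers $d_{JK}^L$ defined by
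\begin{equation}\label{eq:structure}
 \varpi_J\cdot\varpi_K=\sum_{L\subseteq[n-1]}d_{JK}^L\,\varpi_L
\end{equation}
are sums of positive terms indexed by \emph{left-right diagrams}.

In this paper, we give a short proof of both parts (Theorems~\ref{thm:basis} and~\ref{thm:LR}), starting from the definition of $\Pet$. The difficulty lies in the equality $\int_{X_J}u_J=m_J$. Earlier proofs obtain it from the Poincar\'e dual of $\Pet$ in $Fl_n$, from a degeneration of a toric variety to $\Pet$, or from an intersection multiplicity combined with Giambelli's formula. Our argument for $J=[n-1]$ is as follows. The quadratic relations among the $\varpi_i$ give
\[
 \varpi_1\varpi_2\cdots\varpi_{n-1}=\varpi_1\cdot2\varpi_1\cdots(n-1)\varpi_1=(n-1)!\,\varpi_1^{n-1}.
\]
A general flag in $\Pet$ is spanned by $v,Nv,N^2v,\dots$ for a cyclic vector $v$. Hence $V_\bullet\mapsto V_1$ is a birational morphism to $\PP^{n-1}$, and $\int_{\Pet}\varpi_1^{n-1}=1$. The same argument works directly on every $X_J$.

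The whole proof consists of one proposition in linear algebra (Proposition~\ref{prop:cell}), one identity in cohomology (Lemma~\ref{lem:key}), and their immediate consequences. In Section~\ref{sec:other} we deduce from that identity that $\{\varpi_J\}$ is the basis of Harada-Tymoczko (\cite{HaTy}). There we also compare our proof with the earlier ones and say which ingredients come from them.

\section{Notation and standard facts}\label{sec:notation}

We write $[a,b]=\{a,a+1,\dots,b\}$. The maximal intervals contained in $J\subseteq[n-1]$ are called the \emph{components} of $J$.

Choose a basis $e_1,\dots,e_n$ with $Ne_1=0$ and $Ne_i=e_{i-1}$ for $i\ge2$, and put $\C^i\coloneqq\langle e_1,\dots,e_i\rangle=\ker N^i$. An $N$-stable subspace of dimension $i$ is killed by $N^i$. Thus, for any flag $V_\bullet$,
\begin{equation}\label{eq:stable}
 NV_i\subseteq V_i\quad\text{if and only if}\quad V_i=\C^i.
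\end{equation}
For $1\le i\le n$, let $L_i\coloneqq F_i/F_{i-1}$ and $x_i\coloneqq c_1(L_i^*)$. Then $\varpi_i=x_1+\cdots+x_i$, and $\varpi_0=\varpi_n=0$.

Besides the elementary properties of Chern classes, we use two textbook facts on fundamental classes (\cite[Appendix~B]{Fulton}).
\begin{enumerate}
\item[(A)] Let $\emptyset=Y_0\subset Y_1\subset\cdots\subset Y_s=Y$ be closed algebraic subsets of a projective space such that each $Y_k\setminus Y_{k-1}$ is isomorphic to an affine space. Then the classes of the closures of these affine spaces form a $\Z$-basis of $H_*(Y;\Z)$.
\item[(B)] If $\pi\colon X\to Y$ is a birational morphism of irreducible projective varieties, then $\pi_*[X]=[Y]$. In particular, $\int_X\pi^*\beta=\int_Y\beta$ for every cohomology class $\beta$ of top degree.
\end{enumerate}

\section{Geometric constructions}

For $J\subseteq[n-1]$, consider the locally closed subset
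\[
 X_J^\circ\coloneqq\{V_\bullet\in\Pet\mid V_i\ne\C^i\text{ exactly when }i\in J\},
\]
and let $X_J$ be its closure. Both are given the reduced structure. The sets $X_J^\circ$ partition $\Pet$, and on $X_J$ we have $V_i=\C^i$ for all $i\notin J$. In particular, $\C^{a-1}\subset V_a\subset\C^{b+1}$ for each component $[a,b]$ of $J$. So there is a morphism
\[
 \pi_J\colon X_J\to\PP_J\coloneqq\prod_{[a,b]}\PP(\C^{b+1}/\C^{a-1})\quad;\quad
 V_\bullet\mapsto(V_a/\C^{a-1})_{[a,b]},
\]
where $[a,b]$ runs over the components of $J$. The factor indexed by $[a,b]$ is a projective space of dimension $b-a+1$, in which the lines not contained in $\C^b/\C^{a-1}$ form an affine chart. Let $A_J\cong\C^{|J|}$ be the product of these charts.

\begin{proposition}\label{prop:cell}
The morphism $\pi_J$ maps $X_J^\circ$ isomorphically onto $A_J$. In particular, $X_J$ is irreducible of dimension $|J|$, and $\pi_J$ is birational.
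\end{proposition}

\begin{proof}
Take $V_\bullet\in X_J^\circ$ and a component $[a,b]$ of $J$, and write $V_a=\C^{a-1}+\C v$. For $i\in[a,b]$, we have $V_{i+1}=V_i+NV_i$ by \eqref{eq:stable}. Hence
\begin{equation}\label{eq:cyclic}
 V_i=\C^{a-1}+\langle v,Nv,\dots,N^{i-a}v\rangle\qquad(a\le i\le b+1).
\end{equation}
Since $V_{b+1}=\C^{b+1}$ and $\C^b$ is $N$-stable, we have $v\notin\C^b$. Thus $\pi_J(V_\bullet)\in A_J$.

Conversely, a point of $A_J$ is given by one vector $v=e_{b+1}+z_be_b+\cdots+z_ae_a$ for each component $[a,b]$. For $0\le j\le b-a+1$, we have $N^jv\in e_{b+1-j}+\C^{b-j}$. So \eqref{eq:cyclic} defines nested subspaces with $\dim V_i=i$ and $V_{b+1}=\C^{b+1}$. For $i\in[a,b]$, they satisfy $NV_i\subseteq V_{i+1}$, and $V_i\neq\C^i$ because $v\in V_i$. Putting $V_i=\C^i$ for $i\notin J$, we obtain a morphism $A_J\to X_J^\circ$ inverse to $\pi_J$.
\end{proof}

\begin{remark}
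In \cite{AHKZ}, the symbol $X_J$ denotes the intersection $Y$ of $\Pet$ with the Schubert variety
\[
 X_{w_J}=\{V_\bullet\in Fl_n\mid V_i=\C^i\ (i\notin J)\}\cong\prod_{[a,b]}Fl_{b-a+2}.
\]
We will not need this description, but the two definitions agree. Indeed, a factor $Fl_{k+1}$ has dimension $\binom{k+1}2$, and the Peterson condition on it is locally given by $\binom k2$ equations: in a frame adapted to the flag, the map induced by $N$ has zero entries below the subdiagonal. So every irreducible component of $Y$ has dimension at least $|J|$. As $Y=\bigcup_{K\subseteq J}X_K$ and $\dim X_K=|K|$, we get $Y=X_J$.
\end{remark}

\section{The cohomology ring of $\Pet$}

We begin with the only computation in the cohomology ring that is needed.

\begin{lemma}\label{lem:key}
Let $1\le a\le c\le n$, and let $u\in H^*(\Pet;\Z)$ be a multiple of $\varpi_a\varpi_{a+1}\cdots\varpi_{c-1}$ $($an empty product if $c=a)$. Then $ux_a=ux_{a+1}=\cdots=ux_c$, and
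\begin{equation}\label{eq:key}
 u\,\varpi_c=u\,\varpi_{a-1}+(c-a+1)\,u\,x_a .
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le i\le n-1$. The map $V_i/V_{i-1}\to V_{i+1}/V_i$ induced by $N$ is a section of $\Hom(L_i,L_{i+1})$ over $\Pet$. By \eqref{eq:stable}, it vanishes only where $V_i=\C^i$. The section $e_1^*\wedge\cdots\wedge e_i^*$ of $\det F_i^*$ does not vanish there. So the direct sum of these two line bundles has a nowhere-zero section, and its top Chern class is zero:
\begin{equation}\label{eq:quadratic}
 (x_i-x_{i+1})\,\varpi_i=0 .
\end{equation}
Taking $i=a,\dots,c-1$ gives the first claim. The second follows since $\varpi_c-\varpi_{a-1}=x_a+\cdots+x_c$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.14]{AHKZ}}]\label{thm:basis}
The classes $[X_J]$ for $J\subseteq[n-1]$ form a $\Z$-basis of $H_*(\Pet;\Z)$. The classes $\varpi_J$ are integral, and they form the dual $\Z$-basis of $H^*(\Pet;\Z)$.
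\end{theorem}

\begin{proof}
List the cells $X_J^\circ\cong\C^{|J|}$ so that $|J|$ is weakly increasing. The union of each initial segment is closed, since $X_J\subseteq\bigcup_{K\subseteq J}X_K^\circ$. So the first claim follows from (A). By the universal coefficient theorem, $H^*(\Pet;\Z)$ is the dual lattice in $H^*(\Pet;\Q)$. It remains to show that
\[
 \int_{X_J}u_K=m_J\,\delta_{JK}\qquad\text{when }|J|=|K|.
\]

For $i\notin J$, the bundle $F_i$ is trivial on $X_J$, so $\varpi_i$ vanishes on $X_J$. This settles the case $K\ne J$. It also shows that $\varpi_{a-1}$ vanishes on $X_J$ for each component $[a,b]$ of $J$. Applying \eqref{eq:key} with $u=\varpi_a\cdots\varpi_{c-1}$ for $c=a,\dots,b$ in turn, we find that
\[
 \varpi_a\varpi_{a+1}\cdots\varpi_b=x_a\cdot2x_a\cdots(b-a+1)x_a\qquad\text{on }X_J.
\]
By the definition of $\pi_J$, the class $x_a$ on $X_J$ is the pullback of the hyperplane class $h_{[a,b]}$ of the corresponding factor $\PP^{b-a+1}$ of $\PP_J$. Since $\pi_J$ is birational, (B) gives
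\[
 \int_{X_J}u_J=m_J\int_{\PP_J}\ \prod_{[a,b]}h_{[a,b]}^{\,b-a+1}=m_J.\qedhere
\]
\end{proof}

\section{Structure constants and left-right diagrams}

Let $S\subseteq[n-1]$ and $i\in S$, and let $[a,b]$ be the component of $S$ containing $i$. A \emph{move at $i$} is one of the following two operations:
\begin{align*}
 \text{(left)}\quad&S\to S\cup\{a-1\},\ \text{ allowed if }a>1,&&\text{with weight }\ \frac{b-i+1}{b-a+2};\\
 \text{(right)}\quad&S\to S\cup\{b+1\},\ \text{ allowed if }b<n-1,&&\text{with weight }\ \frac{i-a+1}{b-a+2}.
\end{align*}

\begin{definition}
Let $J,K,L\subseteq[n-1]$, and write $J\cap K=\{i_1<\cdots<i_r\}$. A \emph{left-right diagram} for $(J,K,L)$ is a chain
\[
 P=(J\cup K=S_0\to S_1\to\cdots\to S_r=L)
\]
whose $t$-th step is a move at $i_t$. Its weight $\wt(P)$ is the product of the weights of the $r$ moves. The set of these chains is denoted by $\Delta_{JK}^L$.
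\end{definition}

These are the diagrams and weights of \cite[Sect.~5]{AHKZ}, where $S_t$ is drawn as the set of shaded boxes in the $(t+1)$-th row of a grid and $i_t$ as the marked box in that row. Note that $\Delta_{JK}^L$ is empty unless $L\supseteq J\cup K$ and $|L|=|J|+|K|$.

\begin{theorem}[{\cite[Theorem~5.6]{AHKZ}}]\label{thm:LR}
For all $J,K,L\subseteq[n-1]$, the structure constant in \eqref{eq:structure} is
\[
 d_{JK}^L=\frac{m_L}{m_Jm_K}\sum_{P\in\Delta_{JK}^L}\wt(P).
\]
It is a non-negative integer, and it vanishes exactly when $\Delta_{JK}^L=\emptyset$.
\end{theorem}

\begin{proof}
Let $[a,b]$ be a component of $S\subseteq[n-1]$, and let $i\in[a,b]$. Write down \eqref{eq:key} with $u=u_S$ for $c=i$ and for $c=b+1$, and eliminate $u_Sx_a$. The result is
\begin{equation}\label{eq:monk}
 \varpi_i\,u_S=\frac{b-i+1}{b-a+2}\,\varpi_{a-1}u_S+\frac{i-a+1}{b-a+2}\,\varpi_{b+1}u_S .
\end{equation}
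Since $\varpi_0=\varpi_n=0$, the right hand side is the weighted sum of the $u_{S'}$ over all moves $S\to S'$ at $i$. Using this $r$ times, we obtain
\[
 u_Ju_K=\varpi_{i_r}\cdots\varpi_{i_1}\,u_{J\cup K}=\sum_{L\subseteq[n-1]}\ \sum_{P\in\Delta_{JK}^L}\wt(P)\,u_L .
\]
By \eqref{eq:def} and Theorem~\ref{thm:basis}, this proves the formula and the integrality of $d_{JK}^L$. The remaining claims hold because all weights are positive.
\end{proof}

\begin{example}
Let $n=6$ and $J=K=\{2,4\}$. Writing sets as words, the diagrams are
\begin{align*}
 &24\xrightarrow{1/2}124\xrightarrow{1/2}1234, &&24\xrightarrow{1/2}124\xrightarrow{1/2}1245,\\
 &24\xrightarrow{1/2}234\xrightarrow{1/4}1234, &&24\xrightarrow{1/2}234\xrightarrow{3/4}2345.
\end{align*}
As $m_{24}=1$, $m_{1245}=4$ and $m_{1234}=m_{2345}=4!$, we get
\[
 \varpi_{\{2,4\}}^2=9\,\varpi_{\{1,2,3,4\}}+\varpi_{\{1,2,4,5\}}+9\,\varpi_{\{2,3,4,5\}}.
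\]
\end{example}

\section{Relations to other works}\label{sec:other}

\subsection{Relations to Peterson Schubert classes}
For $J=\{j_1<\cdots<j_q\}$, let $v_J=s_{j_1}\cdots s_{j_q}$ be the corresponding product of simple transpositions, and let $p_{v_J}$ be the restriction to $\Pet$ of the Schubert class of $v_J$. These classes form the basis of Harada-Tymoczko (\cite{HaTy}), for whose structure constants Goldin-Gorbutt (\cite{GoGo}) gave positive formulas prior to \cite{AHKZ}. The next statement is the non-equivariant form of Giambelli's formula, due to Bayegan-Harada (\cite{BaHa}). It is quoted in \cite[Sect.~6]{AHKZ} to identify the two bases, and it also follows from Lemma~\ref{lem:key}.

\begin{proposition}
For $J\subseteq[n-1]$, we have $p_{v_J}=\varpi_J$.
\end{proposition}

\begin{proof}
Let $\mathrm e_{k,b}$ be the $k$-th elementary symmetric polynomial in $x_1,\dots,x_b$. Schubert classes are represented by Schubert polynomials in the $x_i$ (\cite[Sect.~10.4]{Fulton}). The Schubert polynomial of $s_as_{a+1}\cdots s_b$ is $\mathrm e_{b-a+1,b}$, and Schubert polynomials are multiplicative for permutations supported on disjoint intervals (\cite[Chap.~IV]{Macdonald}). Hence $p_{v_J}$ is the product of the $\mathrm e_{b-a+1,b}$ over the components $[a,b]$ of $J$, and it suffices to prove
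\[
 k!\,\mathrm e_{k,b}=\varpi_{b-k+1}\cdots\varpi_b\qquad(0\le k\le b+1).
\]
We use induction on $b$. The cases $k=0$ and $k=b+1$ are trivial, as $\varpi_0=0$. Otherwise, put $a=b-k+1$ and $u=\varpi_a\cdots\varpi_{b-1}$. The inductive hypothesis and Lemma~\ref{lem:key} with $c=b$ give
\[
 k!\,\mathrm e_{k,b}=k!\,\mathrm e_{k,b-1}+k!\,\mathrm e_{k-1,b-1}\,x_b=u\,\varpi_{a-1}+k\,u\,x_b=u\,\varpi_b.\qedhere
\]
\end{proof}

Abe-Zeng (\cite{AZ}) use the classes $\mathrm e_{k,b}$ in their presentation of the ring $H^*(\Pet;\Z)$.

\subsection{Relations to earlier proofs}
We know of three earlier routes to the equality $\int_{X_J}u_J=m_J$, on which Theorem~\ref{thm:basis} depends.
\begin{enumerate}
\item In \cite{AHKZ}, the variety $X_J$ is identified with a Hessenberg variety and decomposed into smaller Peterson varieties. The integral is then computed by induction on $n$, from formulas for the Poincar\'e duals of $\Pet$ (\cite{AFZ}) and of $Fl_{n-1}$ in $Fl_n$.
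\item Insko (\cite{Insko}) proved by transversality that suitable Schubert varieties meet the cell closures with multiplicity one. Goldin-Mihalcea-Singh (\cite{GMS}) proved a duality theorem in all Lie types and computed the multiplicities by equivariant localization. Giambelli's formula then converts these results into statements on $u_J$.
\item Horiguchi (\cite{Horiguchi}) and Goldin-Singh (\cite{GS}) transfer the integral to the permutohedral variety, which degenerates to $\Pet$, and evaluate it there.
\end{enumerate}
The formula of Gui-Jia-Yu-Zhang-Zhu (\cite{GJYZZ}) for the structure constants takes \cite{GMS,GS} and a presentation of the cohomology ring as its input.

In our proof these steps are replaced by the birationality of $\pi_J$, which is already contained in the parametrization of the cells. Theorems~\ref{thm:basis} and~\ref{thm:LR} thus require no Schubert varieties, torus actions, degenerations or intersection theory on $Fl_n$. On the other hand, our argument is specific to type A, whereas \cite{GMS,GS,GJYZZ,Horiguchi} cover all Lie types.

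Several ingredients are borrowed. The cell decomposition is due to Peterson and Tymoczko (\cite{Tymoczko}), and \eqref{eq:cyclic} is a form of the familiar description of the cells as orbits of unipotent Toeplitz matrices (cf.\ \cite{Balibanu,Kostant}). The relations \eqref{eq:quadratic} appear in Klyachko (\cite{Klyachko}) for the permutohedral variety and in Fukukawa-Harada-Masuda (\cite{FHM}) for $\Pet$. Their proof by a nowhere-zero section is that of \cite[Sect.~4.2]{AHKZ}, except that we read off the disjointness of the two zero loci from \eqref{eq:stable}. The identity \eqref{eq:monk} is \cite[Lemma~5.1]{AHKZ}, proved there by induction, and we iterate it as they do. Nadeau-Tewari (\cite[Lemma~3.6]{NT}) obtained a $q$-analogue of it by solving the linear recurrence given by the quadratic relations, and recognized it as the gambler's ruin. Our \eqref{eq:key} is the telescoped solution of the same recurrence at $q=1$.

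Finally, our use of $\pi_J$ has a well-known toric counterpart. The permutohedral variety is an iterated blow-up of $\PP^{n-1}$, and the integrals of $\varpi_1^{n-1}$ and $\varpi_1\cdots\varpi_{n-1}$ over it are the mixed Eulerian numbers $1$ and $(n-1)!$ (\cite{BST,Postnikov}). The contribution of this paper is to make the comparison with projective spaces on the singular varieties $X_J$ themselves, where it yields the integral basis at once.

\end{document}
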